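\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\case}[1]{\smallskip\noindent\textbf{#1}}
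\allowdisplaybreaks

\begin{document}

\title[Sharp Smoothing for the Majda-Biello System]{The Exact Range of Smoothing for the Majda-Biello System on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the periodic Majda-Biello system has nonlinear smoothing. For every coupling parameter $\alpha\in(0,4]\setminus\{1\}$ and all $s\ge0$, $a>0$, we give a necessary and sufficient arithmetic condition for the nonlinear part of the evolution of $H^s$ data to lie in $H^{s+a}$. When the first component has mean zero, the optimal gain is $\min\{1,s-\nu,2s-1-\nu\}$, where $\nu$ is the Diophantine index of the system truncated at $1$, and we decide when this gain is attained. The estimates hold globally in time with polynomial bounds. We then show that, for almost every $\alpha$, the moduli of the Fourier coefficients exhibit smoothing for all $s>0$. They gain $a$ derivatives exactly when $a\le1$ and $a<s$.
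\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Majda-Biello system
\begin{equation}\label{eq:MB}
\begin{cases}
u_t+u_{xxx}+\frac12(v^2)_x=0,\quad x\in\T,\\
v_t+\alpha v_{xxx}+(uv)_x=0,
\end{cases}
\end{equation}
with real-valued data $u_0,v_0\in H^s(\T)$. It was derived in \cite{MB} to describe the exchange of energy between equatorial and midlatitude Rossby waves. Smooth solutions conserve the means of $u$ and $v$, the integral $\int u^2+v^2$, and the Hamiltonian $\int u_x^2+\alpha v_x^2-uv^2$. We take $\alpha\in(0,4]\setminus\{1\}$ throughout. For these values one $u$-wave and two $v$-waves of comparable frequencies can be nearly resonant, and the behavior of solutions depends on the arithmetic of $\alpha$.

T.~Oh \cite{Oh} measured this dependence by an index $\nu_c\in[0,\infty]$, which vanishes for almost every $\alpha$. For mean-zero $u_0$ he proved local well-posedness when $s\ge1$ or $s>\frac12(1+\nu_c)$, and in \cite{Oh2} he obtained global solutions in part of this range. Wang and Yang recently proved global well-posedness in the whole range \cite{WY2}. They also found that a nonzero mean of $u_0$ can change the local threshold \cite{WY1}. For more general coupled systems, see \cite{YZ}.

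Nonlinear smoothing is the statement that a solution differs from the linear evolution of its data by a smoother function. Erdo\u{g}an and Tzirakis proved it on the torus for the KdV equation \cite{ET1} and the Zakharov system \cite{ET2}. The closest work to ours is that of Compaan \cite{Com}. She showed that for almost every $\alpha\in(0,1)$, the system \eqref{eq:MB} gains any number $a<\min\{\frac12,s-\frac12\}$ of derivatives. Her gain deteriorates as $\nu_c$ grows, and she asked whether smoothing holds for all $\alpha$ when $s$ is large \cite[Remark 2.6]{Com}. For the related Hirota-Satsuma system, Ba\c{s}ako\u{g}lu and G\"urel \cite{BG} later obtained $a<\min\{1,s-\frac12\}$ for almost every coupling.

We first find the exact set of triples $(\alpha,s,a)$ for which smoothing holds, including endpoints and allowing any mean. Suppose for the moment that $u_0$ has mean zero. For almost every $\alpha$, the condition is
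\[ a\le1\quad\text{and}\quad a<2s-1, \]
which doubles the gain in \cite{Com}. For \emph{every} $\alpha$, smoothing holds when $0<a\le\min\{1,s-1\}$, and this answers Compaan's question. Outside the range that we find, smoothing fails for a residual set of data.

The positive results use differentiation by parts, as in Babin, Ilyin, and Titi \cite{BIT}. In \cite{Com} this is done once, and the resulting cubic terms are estimated in Bourgain spaces. We leave the most nearly resonant quadratic terms untouched, and we differentiate by parts a second time in the cubic terms. As in \cite{GST,KO}, no auxiliary spaces are then needed. A single counting lemma gives the estimates without loss. To control the growth of Sobolev norms, we weight $u$ and $v$ differently, so that no small divisors appear in a modified energy.

The obstruction $2s-1$ comes from a rotation of the phases of the Fourier coefficients, so it is natural to ask what happens to their moduli. Our second theorem settles this for almost every $\alpha$ and all $s>0$. Here the nearly resonant interactions are linked in chains, and we remove them by a normal form of high order.

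\subsection{Notation}

We write $f_k=\frac1{2\pi}\int_0^{2\pi}f(x)e^{-ikx}\,dx$ and $\br k=(1+k^2)^{1/2}$, and $\dot H^s$ is the mean-zero subspace of $H^s$. The mean of $u_0$ is a fixed number $\beta$. We set $w=(u-\beta,v)$, so the data $w(0)$ range over $\dot H^s\times H^s$.

A \emph{mode} is a symbol $p=(k,\uu)$ with $k\in\Z\setminus\{0\}$, or $p=(k,\vv)$ with $k\in\Z$. Its frequency is $k_p=k$. We put $\br p=\br{k_p}$, and $-p$ is the mode of the same type with frequency $-k_p$. We identify $w$ with its sequence of Fourier coefficients $w_p$, so that $w_{-p}=\overline{w_p}$. For any sequence, $\|f\|_{H^s}=\|\br p^sf_p\|_{\ell^2}$. The linear frequencies are
\[ \omega_{(k,\uu)}=k^3,\qquad \omega_{(k,\vv)}=\alpha k^3-\beta k. \]

For $s\ge0$, an \emph{$H^s$ solution} on an interval $J\ni0$ is a real distributional solution of \eqref{eq:MB} in $L^\infty_{\rm loc}(J;H^s\times H^s)$. We always take the representative whose Fourier coefficients are locally Lipschitz in time. Its \emph{nonlinear part} is
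\[ \cN(t)=\big(u(t)-e^{-t\p_x^3}u_0,\ v(t)-e^{-t(\alpha\p_x^3+\beta\p_x)}v_0\big), \]
and $X(t)$ is the supremum of $\|w\|_{H^s}$ between times $0$ and $t$.

The constants in $\lesssim$, $\approx$, and $O(\cdot)$ may depend on $\alpha$, $\beta$, and the exponents. We write $b\pm$ for $b\pm\epsilon$ with $\epsilon>0$ arbitrarily small. The letter $\eta$ denotes a fixed positive constant, sufficiently small in terms of $\alpha$ and $\beta$.

\section{Statement of Results}

\subsection{Background}

The interaction of the modes $(n,\uu)$, $(m,\vv)$, and $(n-m,\vv)$ oscillates with frequency
\begin{equation}\label{eq:Omega}
\Omega(n,m)=n\big[(1-\alpha)n^2+3\alpha m(n-m)+\beta\big]=n\big[\beta-3\alpha(m-c_1n)(m-c_2n)\big],
\end{equation}
where
\[ c_1=\frac12+\frac{\sqrt{12/\alpha-3}}6,\qquad c_2=1-c_1. \]
Neither root is zero, since $\alpha\ne1$. As in \cite{Arn,Oh}, we call $c_1$ \emph{of type $\nu$} if $|c_1-m/n|\gtrsim n^{-2-\nu}$ for all integers $m$ and $n\ge1$. The index $\nu_c$ is the infimum of such $\nu$, and is $\infty$ if there are none. Almost every number has index $0$ but is not of type $0$, while quadratic irrationals are of type $0$ \cite{Kh}.

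The earlier smoothing result can be stated as follows.

\begin{thm}[\cite{Com}]
Let $\alpha\in(0,1)$, $\beta=0$, and $s>\frac12$. The solutions constructed in \cite{Oh} satisfy $\cN\in C^0_tH^{s+a}_x$ if
\[ 0<a<\min\big\{\tfrac12,\ s-\tfrac12,\ s-\nu_c,\ 2s-1-\nu_c\big\}, \]
or if $c_1$ is rational, $0<a<\frac12$, and $a\le s-1$.
\end{thm}

We have included the restrictions $a<\frac12$ and $a<s-\frac12$, which the proof requires \cite[Proposition 3.7]{Com}. A second index $\nu_d$, attached to $1/c_1$ and $1/c_2$, also appears in \cite{Com}; it equals $\nu_c$.

Our criterion is expressed through the smallest divisor at frequency $n\ge1$,
\[ D(n)=1+\min_{m\in\Z}|\Omega(n,m)|. \]
By Dirichlet's theorem, $|m-c_1n|\le1/n$ is solvable for infinitely many $n$. Hence
\begin{equation}\label{eq:Dir}
D(n)\lesssim n\quad\text{for infinitely many }n.
\end{equation}

\begin{definition}
For $s\ge0$ and $a>0$, let $\kappa=a+\max\{1-s,2-2s\}$. The pair $(s,a)$ is \emph{admissible} if
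\[ a\le1\qquad\text{and}\qquad\inf_{n\ge1}n^{-\kappa}D(n)>0. \]
\end{definition}

By \eqref{eq:Dir}, an admissible pair has $\kappa\le1$. Thus $a\le\min\{1,s,2s-1\}$ and $s>\frac12$.

\subsection{Smoothing Estimate}

Our main result is the following dichotomy.

\begin{thm}\label{main}
Fix $\alpha\in(0,4]\setminus\{1\}$, $\beta\in\R$, $s\ge0$, and $a>0$.
\begin{enumerate}[(a)]
\item If $(s,a)$ is admissible, then every datum has a unique $H^s$ solution. This solution is global, $\cN\in C(\R;H^{s+a})$, and
\begin{equation}\label{eq:main}
\|\cN(t)\|_{H^{s+a}}\lesssim(1+|t|)\big(X(t)^2+X(t)^4\big)\le C(1+|t|)^{1+8s},
\end{equation}
where $C=C(s,\alpha,\beta,\|w(0)\|_{H^s})$.
\item If $(s,a)$ is not admissible, then there is a dense $G_\delta$ set of data in $\dot H^s\times H^s$ with the following property. For every $H^s$ solution with such data, the set of times at which $\cN(t)\in H^{s+a}$ is meager.
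\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $\beta=0$, $s\ge0$, and $a>0$. Smoothing from $H^s$ to $H^{s+a}$ holds exactly in the following ranges.
\begin{enumerate}[(i)]
\item If $\nu_c\ge1$, and in particular if $c_1$ is rational or Liouville: $a\le\min\{1,s-1\}$.
\item If $\nu_c<1$ and $c_1$ is of type $\nu_c$: $a\le\min\{1,s-\nu_c,2s-1-\nu_c\}$.
\item If $\nu_c<1$ and $c_1$ is not of type $\nu_c$: $a\le1$ and $a<\min\{s-\nu_c,2s-1-\nu_c\}$.
\end{enumerate}
For almost every $\alpha$, the range is $a\le1$, $a<2s-1$. For rational $\alpha$ with $c_1$ irrational, it is $a\le\min\{1,2s-1\}$.
\end{cor}

\begin{proof}
The condition on $D$ is automatic if $\kappa\le0$, that is, if $a\le s-1$. Let $\kappa>0$. If $c_1$ is rational, then $D(n)=1$ infinitely often and the condition fails. Otherwise $\alpha<4$ and $D(n)\approx1+n^2\operatorname{dist}(c_1n,\Z)$. The condition then says that $c_1$ is of type $1-\kappa=\min\{s,2s-1\}-a$.
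\end{proof}

\begin{remark}
The mean can change the answer. If $c_1$ is rational, $\alpha<4$, and $\beta\ne0$, then $D(n)\gtrsim n$ by \eqref{eq:Omega}, and the range becomes $a\le\min\{1,2s-1\}$. The same holds for $\alpha=4$ unless $\beta=3j^2$ with $j\in\Z$. These are the cases in which Wang and Yang \cite{WY1} lowered the threshold for local well-posedness.
\end{remark}

The second inequality in \eqref{eq:main} comes from a growth bound which needs no arithmetic assumption. Polynomial bounds for $s\ge1$ and almost every $\alpha\in(0,1)$ were obtained in \cite[Corollary 2.7]{Com}.

\begin{prop}\label{growth}
Let $\alpha\in(0,4]\setminus\{1\}$, $\beta\in\R$, and $s>0$. Every datum has a global $H^s$ solution with $X(t)\le C(1+|t|)^{g}$. Here $g=2s$ if $s>\frac12$, $g=2$ if $s\le\frac12$, and $C=C(s,\alpha,\beta,\|w(0)\|_{H^s})$.
\end{prop}

We do not claim that these powers of $t$ are optimal.

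\subsection{Smoothing of the Amplitudes}

By Theorem \ref{main}, there is no smoothing for $s\le\frac12$. For scalar equations, smoothing is known to improve once a nonlinear phase is removed; see Takaoka and Tsutsumi \cite{TT} for the modified KdV and S.~Oh \cite{SOh} for the KdV. We therefore consider
\[ \cA_p(t)=\big||w_p(t)|-|w_p(0)|\big|=\min_{\theta\in\R}\big|w_p(t)-e^{i\theta}w_p(0)\big|, \]
which is the size of the nonlinear part after the best possible correction of phases.

\begin{thm}\label{amp}
Let $\beta=0$. For almost every $\alpha\in(0,4)$, the following hold for all $s>0$ and $a>0$.
\begin{enumerate}[(a)]
\item If $a\le1$ and $a<s$, then every $H^s$ solution satisfies
\[ \|\cA(t)\|_{H^{s+a}}\lesssim(1+|t|)(1+X(t))^{C},\qquad C=C(s,a). \]
\item Otherwise, the conclusion of Theorem \ref{main}(b) holds with $\cA$ in place of $\cN$.
\end{enumerate}
\end{thm}

For $s\le\frac12$, Proposition \ref{growth} supplies global solutions to which the theorem applies. We do not address their uniqueness.

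\section{Proof of Theorem \ref{main}(a)}

Call $(p;q,r)$ a \emph{triad} if $k_p=k_q+k_r$ and exactly one of the three modes has type $\uu$. Its phase is $\Omega=\omega_p-\omega_q-\omega_r$, and its size is $N=\max\{\br p,\br q,\br r\}$. Up to signs and order, its modes are $(n,\uu)$, $(m,\vv)$, $(n-m,\vv)$, where $n\ge1$ and $|\Omega|=|\Omega(n,m)|$. A sum $\sum_{q,r}$ runs over the triads with $p$ fixed. In the variables $z_p=e^{-it\omega_p}w_p$, the system reads
\begin{equation}\label{eq:z}
\dot z_p=F_p(t,z):=-\frac{ik_p}2\sum_{q,r}e^{-it\Omega}z_qz_r,
\end{equation}
and $|\cN_p(t)|=|z_p(t)-z_p(0)|$. We write $(f*g)_p=\sum_{q,r}f_qg_r$. This product is bounded on $H^s$ for $s>\frac12$.

A triad is \emph{unbalanced} if $\min\{\br p,\br q,\br r\}\le\eta N$, and \emph{balanced} otherwise. It is \emph{low} if $r$ has type $\uu$ and $\br r\le\eta|k_p|$. Low triads are unbalanced. The next two lemmas are proved in Section \ref{sec:est}.

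\begin{lem}\label{unb}
An unbalanced triad has $|\Omega|\approx nN^2$, with constants independent of $\eta$. Consequently $|k_p|/|\Omega|\lesssim N^{-1}$, and
\[ \frac{|k_p|\br q}{|\Omega|}\lesssim\begin{cases}|k_r|^{-1}&\text{if the triad is low},\\ N^{-1}&\text{otherwise.}\end{cases} \]
\end{lem}

\begin{lem}\label{count}
Let $k\in\Z\setminus\{0\}$, $\tau\in\R$, and $\lambda\ge1$. For modes $q,r$ of any types with $k_q+k_r=k$, put $x_{qr}=|\omega_q+\omega_r-\tau|/|k|$. Then, uniformly in $k$, $\tau$, and $\lambda$,
\[ \#\{(q,r):x_{qr}\le\lambda\}\lesssim\lambda^{1/2},\qquad\sum\br{x_{qr}}^{-1}\lesssim1,\qquad\sum_{x_{qr}\ge\lambda}x_{qr}^{-2}\lesssim\lambda^{-3/2}. \]
\end{lem}

Cubic terms will be indexed by an outer triad $(p;q,r)$ with phase $\Omega$ and an inner triad $(q;q_1,q_2)$ with phase $\Omega'$. We set
\[ \Phi=\Omega+\Omega'=\omega_p-\omega_{q_1}-\omega_{q_2}-\omega_r,\qquad M=\max\{\br p,\br{q_1},\br{q_2},\br r\}. \]
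If the outer triad is low, we can write $p=(k,\vv)$, $r=(l,\uu)$, and $\{q_1,q_2\}=\{(j-l,\uu),(k-j,\vv)\}$. Then
\begin{equation}\label{eq:Phi}
\Phi=j\big[(\alpha-1)j^2-3(\alpha k-l)j+3\alpha k^2-3l^2-\beta\big].
\end{equation}
Such a term is called \emph{diagonal} if $j=0$. Let $\sum'$ run over the non-diagonal terms with $|\Omega|>1$, and define
\[ \cQ(f,g)_p=\sum_{q,r}\frac{|k_p|}{\br\Omega}f_qg_r,\qquad
\cT(f,g,h)_p={\sum}'\frac{|k_pk_q|}{|\Omega|}\,\frac M{M+|\Phi|}\,f_{q_1}g_{q_2}h_r. \]

\begin{prop}\label{dbp}
Let $s>\frac12$. Every $H^s$ solution satisfies
\begin{equation}\label{eq:NF}
z(t)-z(0)=B(t,z(t))-B(0,z(0))+\int_0^tR(\tau,z(\tau))\,d\tau,
\end{equation}
where $B$ and $R$ are finite sums of multilinear expressions in $z$ of degrees $2$ to $4$, with coefficients continuous in time. Up to a constant, each expression is dominated term by term by one of
\[ \cQ(|z|,|z|)_p,\qquad\cT(f,g,h)_p,\qquad\br p^{-1}|z_p|\sum_r|z_rz_{-r}|. \]
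Here two of $f,g,h$ equal $|z|$, and the remaining one equals $|z|$ or $|z|*|z|$.
\end{prop}

\begin{proof}
The terms of \eqref{eq:z} with $|\Omega|\le1$ are placed in $R$. For any family of triads with $\Omega\ne0$ which is symmetric in $q$ and $r$, we have
\begin{equation}\label{eq:dbp}
-\frac{ik_p}2\sum e^{-it\Omega}z_qz_r=\frac d{dt}\sum\frac{k_p}{2\Omega}e^{-it\Omega}z_qz_r-\sum\frac{k_p}\Omega e^{-it\Omega}\dot z_qz_r.
\end{equation}
Apply this to the triads with $|\Omega|>1$, which include all unbalanced ones, and place the first sum on the right in $B$. By \eqref{eq:z}, the remaining term equals
\begin{equation}\label{eq:cubic}
\sum\frac{ik_pk_q}{2\Omega}e^{-it\Phi}z_{q_1}z_{q_2}z_r.
\end{equation}

The diagonal part of \eqref{eq:cubic} is
\[ iz_p\sum_{l\ne0,\ \br l\le\eta|k|}\frac{k(k-l)}{\Omega}\,z_{(l,\uu)}z_{(-l,\uu)},\qquad\Omega=l\big[3\alpha k(k-l)+(\alpha-1)l^2-\beta\big]. \]
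As in the proof of \cite[Proposition 3.7]{Com}, the contributions of $l$ and $-l$ nearly cancel. Indeed, subtracting an odd function of $l$ from the coefficient does not change the sum, and
\begin{equation}\label{eq:diag}
\frac{k(k-l)}\Omega-\frac1{3\alpha l}=\frac{(1-\alpha)l^2+\beta}{3\alpha\Omega}=O(|k|^{-1}).
\end{equation}
We place the diagonal part in $R$, written with this coefficient.

The non-diagonal terms with $|\Phi|\le M$ also go into $R$. In those with $|\Phi|>M$, we differentiate by parts again. This divides the coefficient by $\Phi$, and produces a cubic term of $B$ and three quartic terms of $R$. In the latter, the differentiated factor is bounded by $M(|z|*|z|)$. Since $M/|\Phi|\le2M/(M+|\Phi|)$, all these terms are dominated by $\cT$.

For fixed $p$, the coefficients $k_pk_q/\Omega$ are bounded, and $z$ is locally bounded in $\ell^1$. All the series therefore converge absolutely, and the calculation is justified by integrating each monomial in time before summing.
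\end{proof}

The following estimates are also proved in Section \ref{sec:est}.

\begin{prop}\label{Q}
If $(s,a)$ is admissible, then $\|\cQ(f,g)\|_{H^{s+a}}\lesssim\|f\|_{H^s}\|g\|_{H^s}$.
\end{prop}

\begin{prop}\label{Tri}
If $(s,a)$ is admissible, then $\|\cT(f,g,h)\|_{H^{s+a}}\lesssim\|f\|_{H^s}\|g\|_{H^s}\|h\|_{H^s}$.
\end{prop}

Let $(s,a)$ be admissible. By these propositions and the bound $a\le1$, all the multilinear maps in $B$ and $R$ are bounded from $H^s$ to $H^{s+a}$, uniformly in time. Thus \eqref{eq:NF} gives the first inequality in \eqref{eq:main} for every $H^s$ solution.

Next we prove continuity. The function $z(t)-z(0)$ is locally bounded in $H^{s+a}$, and by \eqref{eq:z} it is locally Lipschitz in $H^{s-1}$. Hence it is continuous in $H^s$. For fixed $z$, the map $t\mapsto B(t,z)\in H^{s+a}$ is continuous by dominated convergence. So the right side of \eqref{eq:NF} is continuous in $H^{s+a}$, and the same is true of $\cN$.

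For uniqueness, let $z$ and $z'$ be solutions with the same data, and let $\Delta=\sup_{[0,T]}\|z-z'\|_{H^s}$ with $T\le1$. From \eqref{eq:NF} and \eqref{eq:z} we get
\[ \|z-z'\|_{H^{s+a}}\le C\Delta,\qquad\|z-z'\|_{H^{s-1}}\le CT\Delta, \]
where $C$ depends on the $H^s$ norms of the solutions. Interpolation gives $\Delta\le CT^{a/(1+a)}\Delta$, so $\Delta=0$ for small $T$. This can be iterated in both time directions. Finally, Proposition \ref{growth} gives global existence and the second inequality in \eqref{eq:main}. \qed

\section{Proof of Proposition \ref{growth}}

We use a modified energy with a cubic correction, as in \cite{CKSTT,Oh2,WY2}. Different multipliers for the two components were used by Yang \cite{Yang} for $\alpha=4$ on the line. We choose the weight on $u$ so that the cubic part of the energy derivative vanishes on the resonant curve.

By \eqref{eq:Omega}, $\Omega(n,\frac n2+y)=3\alpha n(b_n-y^2)$, where $b_n=((1-\frac\alpha4)n^2+\beta)/(3\alpha)$. Let $y_n=\sqrt{\max\{b_n,0\}}$, so that $y_n\lesssim|n|$. Put $\psi(x)=\int_0^x\br y^{2s}\,dy$ and
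\[ \psi_{(m,\vv)}=\psi(m),\qquad\psi_{(n,\uu)}=\psi(\tfrac n2+y_n)+\psi(\tfrac n2-y_n)=\int_{y_n-n/2}^{y_n+n/2}\br y^{2s}\,dy. \]
Then $\psi_{-p}=-\psi_p$, and $\psi_p/k_p\approx\br p^{2s}$ for $k_p\ne0$.

\begin{lem}\label{symbol}
Every triad satisfies $|\psi_p-\psi_q-\psi_r|\lesssim N^{2s-2}|\Omega|$.
\end{lem}

\begin{proof}
Write the modes as $(n,\uu)$ and $(\frac n2\pm y,\vv)$, and define $G(y^2)=\psi(\frac n2+y)+\psi(\frac n2-y)$. The left side is $|G(y^2)-G(y_n^2)|$. For positive $x_1,x_2$ we have $|x_1^s-x_2^s|\approx|x_1-x_2|(x_1+x_2)^{s-1}$. Hence
\[ |G'(y^2)|=\frac{\big|\br{\frac n2+y}^{2s}-\br{\frac n2-y}^{2s}\big|}{2|y|}\lesssim n(n^2+y^2)^{s-1}. \]
Integrating, and using the same fact together with $y_n\lesssim n$, we find
\[ |G(y^2)-G(y_n^2)|\lesssim n\big|(n^2+y^2)^s-(n^2+y_n^2)^s\big|\lesssim n|y^2-y_n^2|N^{2s-2}. \]
Since $|y^2-y_n^2|\le|y^2-b_n|$, the lemma follows.
\end{proof}

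Consider the Galerkin truncation of \eqref{eq:z} to the modes with $\br p\le L$. It conserves $\|w\|_{\ell^2}$, so its solutions are global. In this section, constants may depend on the $\ell^2$ norm of the data, but not on $L$.

For a triad $(-p_1;p_2,p_3)$, set $\sigma=(\sum_i\psi_{p_i})/(\sum_i\omega_{p_i})$, with $0/0=0$. Lemma \ref{symbol} gives $|\sigma|\lesssim N^{2s-2}$. Define
\[ E_2=\sum_{k_p\ne0}\frac{\psi_p}{k_p}|w_p|^2,\qquad E_3=\frac13\sum\sigma\,w_{p_1}w_{p_2}w_{p_3}. \]
Symmetrizing, we obtain $\dot E_2=\frac i3\sum(\psi_{p_1}+\psi_{p_2}+\psi_{p_3})w_{p_1}w_{p_2}w_{p_3}$. This equals the contribution of the linear flow to $\dot E_3$. Hence $\frac d{dt}(E_2-E_3)$ is a sum of quartic terms
\[ \mu\,e^{it\Psi}z_{p_1}z_{p_2}z_{p_3}z_{p_4},\qquad\sum_ik_{p_i}=0,\quad\Psi=\sum_i\omega_{p_i},\quad|\mu|\lesssim\max\{\br{p_1},\br{p_2}\}^{2s-1}. \]
For dyadic $N\le M$, let $I_{N,M}$ collect the terms with $\max\{\br{p_1},\br{p_2}\}\in[N,2N)$ and $\max_i\br{p_i}\in[M,2M)$. In each of them, two modes satisfy $\br{p_i}\ge M/3$. Fix $T>0$ and put $Y_M=\sup_{[0,T]}\|z\|_{\ell^2(\br p\ge M/6)}$. We claim that for $0\le t\le T$,
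\begin{equation}\label{eq:INM}
\Big|\int_0^tI_{N,M}\,d\tau\Big|\lesssim(1+T)N^{2s-1}\min\{N,M^{1/2}\}Y_M^2.
\end{equation}

The sum $k_{p_1}+k_{p_2}$ takes $O(N)$ values. Applying Cauchy-Schwarz to each pair of factors, we bound a quadrilinear sum over these terms by $N$ times the product of the four $\ell^2$ norms. This proves \eqref{eq:INM} with $N$ in place of the minimum.

For the other bound, first consider the terms with $|\Psi|\le M^2$. The identity $2k_{p_i}=\sum_{j\ne i}(k_{p_i}+k_{p_j})$ shows that the modes can be split into two pairs whose frequency sums have size $\approx M$. By Lemma \ref{count}, fixing either pair leaves $O(M^{1/2})$ choices for the other. Schur's test gives the claim for these terms.

If $|\Psi|>M^2$, we integrate by parts in time, gaining $M^{-2}$. For $\br p<2M$, equation \eqref{eq:z} gives $|\dot z_p|\lesssim M$, and it gives $|\dot z_p|\lesssim MY_M$ if also $\br p\ge M/3$. A time derivative therefore costs $M^{3/2}$ in $\ell^2$. The quadrilinear bound above yields the factor $M^{-2}M^{3/2}N\le M^{1/2}$. This proves \eqref{eq:INM}.

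Let $\delta=\frac12$ if $s>\frac12$, and $\delta=s/2$ otherwise. Then $\sum_{N\le M}N^{2s-1}\min\{N,M^{1/2}\}\lesssim M^{2s-\delta}$. Young's inequality gives $|E_3|\lesssim\sum_MM^{2s-3/2}Y_M^2$. Also $Y_M\lesssim\min\{1,M^{-s}X(T)\}$. Thus, for any $M_0\ge1$,
\begin{align*}
X(T)^2&\lesssim\|w(0)\|_{H^s}^2+(1+T)\sum_MM^{2s-\delta}Y_M^2\\
&\lesssim\|w(0)\|_{H^s}^2+(1+T)\big(M_0^{2s-\delta}+M_0^{-\delta}X(T)^2\big).
\end{align*}
Taking $M_0^\delta$ to be a large multiple of $1+T$ gives $X(T)\lesssim\|w(0)\|_{H^s}+(1+T)^{s/\delta}$. Negative times are treated in the same way.

Each coefficient $z_p$ is Lipschitz uniformly in $L$. Since $s>0$, a subsequence converges in $\ell^2$, locally uniformly in time, as $L\to\infty$. The limit is a global $H^s$ solution with the stated bound. \qed

\section{Proof of Theorem \ref{main}(b)}\label{sec:neg}

Data concentrated on nearly resonant triads were used in \cite{Oh,WY1} to show that the solution map is not smooth below the local threshold. We use similar data. To reach a conclusion about the solution itself, we assume that smoothing holds and test the equation against suitable functions of time.

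Suppose that $n_j\to\infty$, and that $\phi_j\to0$ in $\dot H^s\times H^s$ has nonnegative Fourier coefficients supported in $|k|\approx n_j$. Let $\mathcal G$ be the set of data such that
\begin{equation}\label{eq:G}
\big\|\mathbf 1_{|k_p|>\sqrt{n_j}}\,w(0)-\phi_j\big\|_{H^s}<n_j^{-a}
\end{equation}
for infinitely many $j$. The condition \eqref{eq:G} is open. It is satisfied by $\mathbf 1_{|k_p|\le\sqrt{n_j}}f+\phi_j$, and these sequences converge to any given $f$. By Baire's theorem, $\mathcal G$ is a dense $G_\delta$ set.

The norm $\|\cN(t)\|_{H^{s+a}}$ is lower semicontinuous in $t$. To prove that it is finite only on a meager set, it suffices to show that it is unbounded on every interval. So let $w$ be an $H^s$ solution with data in $\mathcal G$, and assume that this norm is bounded on a compact interval $I$ with nonempty interior. Let $j\to\infty$ along the indices in \eqref{eq:G}, and write $n=n_j$. Constants may now depend on $w$ and $I$. For every fixed $c>0$,
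\begin{equation}\label{eq:star}
\sup_{t\in I}\|z(t)-\phi_j\|_{\ell^2(\br p\ge cn)}\lesssim n^{-s-a}.
\end{equation}
The same reduction applies to $\cA$, and gives \eqref{eq:star} with $|z(t)|$ in place of $z(t)$.

Write $U_l=z_{(l,\uu)}$ and $V_m=z_{(m,\vv)}$. Then
\begin{equation}\label{eq:UV}
\dot U_n=-\frac{in}2\sum_me^{-it\Omega(n,m)}V_mV_{n-m},\qquad\dot V_m=-im\sum_{l\ne0}e^{it\Omega(l,m)}U_lV_{m-l}.
\end{equation}
In every triad, one of $\br q,\br r$ is at least $\br p/2$. Cauchy-Schwarz therefore gives, for all $s\ge0$,
\begin{equation}\label{eq:pt}
\tilde z_p:=|z_p|+\br p^{-1}|\dot z_p|\lesssim\br p^{-s}.
\end{equation}
If $s>\frac12$, then $\tilde z$ is also bounded in $H^s$.

\subsection{The case $s\ge1$ and $a>1$}\label{sec:one}

We prove the conclusion for $\cA$. This is stronger, since $\cA_p\le|\cN_p|$. Let $n_j=j$, and let $\phi_j$ equal $h=n^{-s}/\log n$ at $(\pm n,\vv)$ and vanish elsewhere. Then $|V_n|=h(1+o(1))$ on $I$.

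Some coefficient $U_{l_0}$ does not vanish identically on $I$. Otherwise $(v^2)_x=0$ there, and the continuous function $v(t)$ would be constant, although $V_n\ne0$. Choose $\chi\in C_c^\infty(\operatorname{int}I)$ with $\int\chi U_{l_0}=1$. Put $m=n+l_0$, and integrate the equation for $V_m$ against $\chi\overline{V_n}e^{-it\Omega(l_0,m)}$.

Since $|V_m|\lesssim n^{-s-a}$ and $|\Omega(l_0,m)|\lesssim n^2$, integration by parts bounds the left side by $O(hn^{2-s-a})$. On the right, the term $l=l_0$ equals $-imh^2(1+o(1))$. The terms with $|l|>\eta n$ contribute $O(hn^{1-s-a})$, by \eqref{eq:star} for $|z|$ and Cauchy-Schwarz. For $|l|\le\eta n$ we have $\p_l\Omega(l,m)=-(3\alpha+O(\eta))m^2$, so
\[ |\Omega(l,m)-\Omega(l_0,m)|\gtrsim n^2|l-l_0|. \]
After integration by parts and \eqref{eq:pt}, the remaining terms contribute $O(n^{-2s}\log n)=o(nh^2)$. We conclude that $h\lesssim n^{1-s-a}$, which is false for $a>1$.

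\subsection{The remaining cases}

If $s<1$ and $a>1$, we may replace $a$ by $1$, since $(s,1)$ is also inadmissible. We can therefore assume that $a\le1$ and $\inf n^{-\kappa}D(n)=0$. Then $\kappa>0$, so $s<2$.

Choose $n_j\to\infty$ with $D(n_j)=o(n_j^\kappa)$ and $D(n_j)\lesssim n_j$, using \eqref{eq:Dir} if $\kappa>1$. Then choose $\epsilon_j\to0$ so slowly that
\begin{equation}\label{eq:eps}
\epsilon_j\ge1/\log n_j,\qquad D(n_j)=o(\epsilon_j^3n_j^\kappa).
\end{equation}
Write $D=D(n)$ and $\Omega_m=\Omega(n,m)=\Omega_{n-m}$. Let $m_*$ minimize $|\Omega_m|$, and set
\[ \Omega_*=\Omega_{m_*},\qquad\Sigma=\{m_*,n-m_*\},\qquad\Gamma=\{m:|\Omega_m|\le\eta n^2\}\supset\Sigma. \]
By \eqref{eq:Omega}, each $m\in\Gamma$ is within $O(\sqrt n)$ of $c_1n$ or $c_2n$. Hence $|m|\approx|n-m|\approx n$, and
\begin{equation}\label{eq:minus}
|\Omega(-n,m)|=|\Omega_{-m}|=|\Omega_m-6\alpha n^2m|\approx n^3\qquad(m\in\Gamma).
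\end{equation}
In particular, $\Gamma$ does not meet $-\Sigma$. Let $\phi_j$ equal $h=\epsilon_jn^{-s}$ at $(\pm n,\uu)$ and at $(\pm m,\vv)$ for $m\in\Sigma$, and vanish elsewhere. Note that $n^{-s-a}=o(h)$. Fix $\chi\in C_c^\infty(\operatorname{int}I)$ with $\int\chi=1$.

\begin{lem}\label{far}
For $|\lambda|\lesssim n$,
\[ \int\chi e^{it\lambda}\dot U_n\,dt=-\frac{in}2\sum_{m\in\Gamma}\int\chi e^{it(\lambda-\Omega_m)}V_mV_{n-m}\,dt+\mathcal E, \]
where $\mathcal E=o(nh^2)$. If $s<1$, then $\mathcal E=o(nh^3)$.
\end{lem}

\begin{proof}
Integrating by parts and using the symmetry $m\leftrightarrow n-m$, we have
\[ |\mathcal E|\lesssim\sup_{t\in I}\sum_{m\notin\Gamma}\gamma_m\,\tilde z_{(m,\vv)}|V_{n-m}|,\qquad\gamma_m=\frac{n\br m}{|\Omega_m|}. \]
On the balanced triads in this sum, $\gamma_m\lesssim1$, and $\|\gamma\|_{\ell^2}\lesssim n^{1/4}$ by the last bound in Lemma \ref{count}. By Cauchy-Schwarz, these triads contribute $O(n^{-2s})$ if $s>\frac12$. By \eqref{eq:pt}, they contribute $O(n^{1/4-2s})$ if $s\le\frac12$.

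On the unbalanced triads, $\gamma_m\lesssim1/\max\{n,|m|\}$. Those with $|m|>2n$ contribute $O(n^{-1/2-2s})$, by \eqref{eq:pt} and Cauchy-Schwarz. The others contribute
\[ O\Big(n^{-1-s}\sum_{|k|\le3n}\br k^{-s}\Big), \]
which is $O(n^{-2s})$ for $s<1$ and $O(n^{-1-s}\log n)$ for $s\ge1$. Since $s<2$, each bound is smaller than $n^{1-2s}$ by a power of $n$. If $s<1$, each is smaller than $n^{1-3s}$ by a power of $n$.
\end{proof}

First take $\lambda=\Omega_*$. The left side in Lemma \ref{far} equals $-\int(\chi e^{it\Omega_*})'(U_n-h)\,dt=O(Dn^{-s-a})$. By \eqref{eq:star}, the terms with $m\in\Sigma$ sum to $-\frac{in}2|\Sigma|h^2(1+o(1))$, and those with $m\in\Gamma\setminus\Sigma$ sum to $O(n^{1-2s-2a})=o(nh^2)$. Hence
\begin{equation}\label{eq:first}
nh^2\lesssim Dn^{-s-a},\qquad\text{that is,}\qquad D\gtrsim\epsilon_j^2n^{1+a-s}.
\end{equation}
For $s\ge1$, this contradicts \eqref{eq:eps}.

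Now let $s<1$. Then \eqref{eq:first} shows that $D\to\infty$, so $|\Omega_m|\ge|\Omega_*|\approx D$ for all $m$. Lemma \ref{count} and the bound $D\lesssim n$ give $\sum_m|\Omega_m|^{-1}\lesssim D^{-1}$. Take $\lambda=0$ in Lemma \ref{far}, and integrate by parts in each term of the sum. The left side is $O(n^{-s-a})$. The terms containing $\chi'$ are $O(nh^2/D)$, which is also $O(n^{-s-a})$ by \eqref{eq:first}. Therefore
\begin{equation}\label{eq:second}
n\sum_{m\in\Gamma}\frac{J_m}{\Omega_m}=O(n^{-s-a})+o(nh^3),\qquad J_m=\int\chi e^{-it\Omega_m}\dot V_mV_{n-m}\,dt.
\end{equation}
We compute $J_m$, uniformly in $m\in\Gamma$, by inserting \eqref{eq:UV} and splitting the sum over $l$.

\case{Case 1.} $l=n$. This term equals $-im\int\chi U_n|V_{n-m}|^2\,dt=-imh^3\mathbf 1_\Sigma(m)+o(nh^3)$.

\case{Case 2.} The triad is balanced and $l\ne\pm n$. The coefficients $U_l$ involved have $\ell^2$ norm $O(n^{-s-a})$. The contribution is $O(n^{1-3s-a})=o(nh^3)$.

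\case{Case 3.} The triad is unbalanced, or $l=-n$. Put $N_l=\max\{n,|l|\}$. Lemma \ref{unb}, \eqref{eq:minus}, and the smallness of $\eta$ give $|\Omega(l,m)-\Omega_m|\gtrsim|l|N_l^2$. By \eqref{eq:pt}, the derivative of $\chi U_lV_{m-l}V_{n-m}$ is $O(N_ln^{-2s})$. Integration by parts bounds the contribution by a constant times
\[ n^{1-2s}\sum_{l\ne0}\frac1{|l|N_l}\lesssim n^{-2s}\log n=o(nh^3). \]

The left side of \eqref{eq:second} is thus
\[ -\frac{inh^3}{\Omega_*}\sum_{m\in\Sigma}m+o(n^2h^3/D). \]
The sum over $\Sigma$ equals $n$ or $n/2$, and $nh^3\lesssim n^2h^3/D$. It follows that $n^2h^3/D\lesssim n^{-s-a}$, or $D\gtrsim\epsilon_j^3n^{2+a-2s}$. This contradicts \eqref{eq:eps}. \qed

\section{Proof of Theorem \ref{amp}}

Let $\beta=0$ and $\alpha<4$. For $s\ge1$, part (a) follows from Theorem \ref{main} and Corollary \ref{cor}. For $s>1$, part (b) was proved in Section \ref{sec:one}. It remains to prove (a) for $s<1$, and (b) for $a=s\le1$. In the proof of (a) we work on $[0,T]$, negative times being similar. Constants may depend polynomially on $X(T)$, but not otherwise on $T$.

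\subsection{Reduction to the nearly resonant triads}

For a triad with modes $(n,\uu)$, $(m,\vv)$, $(n-m,\vv)$, let $d=\min_i|m-c_in|$. This is unchanged under $m\leftrightarrow n-m$. Since $c_1\ne c_2$, \eqref{eq:Omega} gives $|\Omega|\approx nNd$. Call the triad \emph{critical} if $d<\eta$. Critical triads are balanced. Define the real polynomials
\[ C_p(w)=-\frac{k_p}2\sum_{(p;q,r)\text{ critical}}w_qw_r. \]

\begin{prop}\label{red}
Let $0<s<1$. Every $H^s$ solution satisfies
\[ \dot z_p=ie^{-it\omega_p}C_p(w)+\dot\cB_p+\cR_p, \]
where $\|\cB(t)\|_{H^{s+1-}}+\|\cR(t)\|_{H^{2s-}}\lesssim1$. If $p$ has type $\uu$, then $|\cB_p(t)|\lesssim\br p^{-1-2s}$.
\end{prop}

\begin{proof}
With $\tilde z$ as in \eqref{eq:pt}, we have
\begin{equation}\label{eq:norms}
\|z\|_{\ell^1(\br p\lesssim N)}\lesssim N^{\frac{1-s}2},\qquad\|\tilde z\|_{\ell^1(\br p\lesssim N)}\lesssim N^{1-s},\qquad\|\tilde z\|_{\ell^2(\br p\approx N)}\lesssim N^{\frac{1-3s}2}.
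\end{equation}
The first bound follows from Cauchy-Schwarz, and the second from \eqref{eq:pt}. For the third, apply Young's inequality and the first bound to the terms of $|z|*|z|$ in which one frequency is at most $N$. The other terms sum to $O(N^{-2s})$ for each $p$.

Apply \eqref{eq:dbp} to the noncritical triads, and group them by dyadic size $N$. Since $\br p\lesssim N$, it suffices to bound the $\ell^2$ norm of each group by $N^{-1-s+}$ for $\cB$, and by $N^{-2s+}$ for $\cR$. For balanced triads with any one mode fixed, $\sum\br d^{-1}\lesssim N^{0+}$, because $c_1,c_2\ne0$.

The first sum on the right of \eqref{eq:dbp} goes into $\cB$. On balanced triads its coefficient is $O(N^{-1}\br d^{-1})$, and Schur's test gives $N^{-1-2s+}$. On unbalanced triads we may assume $\br q\le\br r$. The coefficient is then $O(N^{-1}\br q^{-1})$, and Young's inequality gives $N^{-1-s}$. If $p$ has type $\uu$, the two coefficients are $O(N^{-1})$ and $O(N^{-2})$, so Cauchy-Schwarz gives the pointwise bound $\br p^{-1-2s}+\br p^{-2-s}$. Nothing more will be added to $\cB_p$ for such $p$.

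We split the second sum in \eqref{eq:dbp} into three cases.

\case{Case 1.} The triad is balanced. The term is $O(\br d^{-1}N^{-s}|z_r|)$ by \eqref{eq:pt}. Schur's test gives $N^{-2s+}$, and we place these terms in $\cR$.

\case{Case 2.} The triad is unbalanced and not low. The term is $O(N^{-1}\tilde z_q|z_r|)$. Young's inequality and \eqref{eq:norms} give $N^{-1}N^{1-s}N^{-s}$ if $\br r\approx N$, and $N^{-1}N^{(1-3s)/2}N^{(1-s)/2}$ if $\br q\approx N$. Both bounds equal $N^{-2s}$, so these terms also go into $\cR$.

\case{Case 3.} The triad is low. Expand as in \eqref{eq:cubic}, use the notation of \eqref{eq:Phi}, and group the terms by the dyadic size of $M\approx|k|+|j|$. By \eqref{eq:diag}, the diagonal part is bounded in $H^{s+1}$; it goes into $\cR$. The other terms have coefficients $O(|l|^{-1})$. Since $\sum_l|l|^{-1}\tilde z_{(l,\uu)}\lesssim1$, we may fix $l$ and estimate the remaining two factors.

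When $l=0$, the bracket in \eqref{eq:Phi} has the distinct roots $j=k/c_1$ and $j=k/c_2$. For $|l|\le\eta|k|$ it therefore has real roots $j_i=k/c_i+O(\eta|k|)$. The three points $0,j_1,j_2$ are separated by distances $\approx|k|$, so
\[ |\Phi|\gtrsim M^2d',\qquad d'=\operatorname{dist}(j,\{0,j_1,j_2\}). \]
There are $O(1)$ values $j\ne0$ with $d'<1$, and for these $\br{q_1}\approx\br{q_2}\approx M$. They contribute $O(M^{-2s})$ to $\cR$.

If $d'\ge1$, we differentiate by parts. Since $\sum_j(d')^{-2}\lesssim1$, Cauchy-Schwarz in $j$ reduces the $\ell^2_k$ norm to the product of the $\ell^2$ norms of the two inner factors. One of these has frequency $\approx M$. The boundary term, which goes into $\cB$, is therefore $O(M^{-2-s})$. In the other terms we lose a factor $M$, and at most one inner factor is replaced by $\tilde z$. By \eqref{eq:norms}, their contribution to $\cR$ is
\[ O\big(M^{-1}(M^{(1-3s)/2}+M^{1-s}M^{-s})\big)=O(M^{-2s}).\qedhere \]
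\end{proof}

\subsection{Chains of critical triads}

Let $m_i(n)$ be the integer nearest to $c_in$. Up to signs and order, each $n\ge1$ carries at most one critical triad. Its $\vv$-frequencies are $m_1(n)$ and $m_2(n)$, and they are nonzero. Since $\eta$ is small, each map $n\mapsto|m_i(n)|$ is injective on the integers carrying a critical triad. For two such integers, write $n\to n'$ if $|m_1(n)|=|m_2(n')|$. Then
\[ n'=\rho n+O(1),\qquad\rho=c_1/|c_2|>1. \]
Two different critical triads share a mode, up to sign, only if they are joined by an arrow. Each has at most one predecessor and one successor, so they form disjoint chains.

\begin{lem}\label{metric}
For almost every $\alpha$, the following holds for all $K\ge1$ and $\epsilon>0$. Suppose that $n_0\to\dots\to n_L$ with $0\le L\le K$, and that $j_0,\dots,j_L\in[-K,K]$ are integers, not all zero. If $n_0$ is large in terms of $\alpha,K,\epsilon$, then
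\[ \Big|\sum_ij_i\,\Omega(n_i,m_1(n_i))\Big|\ge n_0^{1-\epsilon}. \]
\end{lem}

\begin{proof}
It suffices to fix $K$ and $\epsilon$, and to take $\alpha$ in a compact subinterval of $(0,4)\setminus\{1\}$. The sum equals $Z_1-\alpha Z_2$, where
\[ Z_1=\sum j_in_i^3,\qquad Z_2=\sum j_i\big(m_1(n_i)^3+m_2(n_i)^3\big). \]
Each of $n_i$, $m_1(n_i)$, $m_2(n_i)$ has the form $f(\alpha)n_0+O(1)$ with $f$ Lipschitz. So for fixed $n_0$, only $O(n_0)$ pairs $(Z_1,Z_2)$ occur as $\alpha$ varies. The set of points within $n_0^{-2-\epsilon/2}$ of one of the resulting fractions $Z_1/Z_2$ has measure $O(n_0^{-1-\epsilon/2})$. By the Borel-Cantelli lemma, almost every $\alpha$ lies in only finitely many of these sets.

Take such an $\alpha$ which is also transcendental. Then $\rho$ is transcendental, so
\[ |Z_1|=n_0^3\Big|\sum j_i\rho^{3i}\Big|+O(n_0^2)\gtrsim n_0^3. \]
If $|Z_1-\alpha Z_2|<n_0^{1-\epsilon}$, then $|Z_2|\gtrsim n_0^3$ and $|\alpha-Z_1/Z_2|\lesssim n_0^{-2-\epsilon}$. This is impossible for large $n_0$.
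\end{proof}

\subsection{Proof of part (a)}

Let $\alpha$ be as in Lemma \ref{metric}, and let $0<a<s<1$. Put $\epsilon=(s-a)/2$, and choose an integer $K$ with $K(s-\epsilon)\ge1+s$. Finitely many modes can be ignored, so fix $p$ with $N=\br p$ large. Let $\cV_p$ consist of $\pm p$ and the modes reached from them through at most $K$ critical triads, disregarding signs. This set has $O(1)$ elements, all of size $\approx N$, and each mode lies in $O(1)$ of the sets $\cV_p$.

We carry out the Poincar\'e-Dulac procedure (see \cite{Arn}) for the single coordinate $w_p$. Regard the $w_q$ as independent variables, and let
\[ \cL_0=\sum_q\omega_qw_q\p_{w_q},\qquad\cL_1=\sum_qC_q(w)\p_{w_q}. \]
Take formal symbols $e_q$, subject only to $e_{-q}=-e_q$. To a monomial $w_{q_1}\cdots w_{q_k}$ we assign the \emph{charge} $e_p-\sum e_{q_i}$ and the \emph{phase} $\omega_p-\sum\omega_{q_i}$. A monomial of charge zero is $w_p$ times a product of factors $w_qw_{-q}$. Multiplying by such a factor preserves the charge. Applying $\cL_1$ changes the charge by $e_q-e_{q'}-e_{q''}$, where $(q;q',q'')$ is a critical triad.

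We define homogeneous polynomials $\zeta_k$ and $\Lambda_k$ of degree $k$, with real coefficients, starting from $\zeta_1=w_p$. For $2\le k\le K$, let
\[ P_k=\cL_1\zeta_{k-1}-\sum_{j=1}^{k-2}\Lambda_j\zeta_{k-j}. \]
Let $\Lambda_{k-1}w_p$ be the part of $P_k$ of charge zero. Let $\zeta_k$ be the rest of $P_k$, with each monomial divided by its phase.

By induction, the charge of each monomial in $P_k$ is a signed sum of the charges of at most $k-1$ critical triads. These lie within $K$ steps of $p$ on a single chain. If the charge is nonzero, then Lemma \ref{metric}, used with $2K$, shows that the phase has size $\gtrsim N^{1-\epsilon}$. So $\zeta_k$ is well defined. The same induction shows that all these polynomials have $O(1)$ terms, with variables in $\cV_p$, and that their coefficients are
\begin{equation}\label{eq:coef}
O(N^{(k-1)\epsilon})\ \text{ for }\zeta_k,\qquad O(N^{1+(k-2)\epsilon})\ \text{ for }P_k\text{ and }\Lambda_{k-1}.
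\end{equation}

Set $\zeta=\sum_{k\le K}\zeta_k$ and $\Lambda=\sum_{k<K}\Lambda_k$. By construction, $(\cL_0-\omega_p)\zeta_k=\Lambda_{k-1}w_p-P_k$. Hence
\[ Z:=(\cL_0+\cL_1-\omega_p-\Lambda)\zeta \]
contains only terms of degree $k>K$, and their coefficients are $O(N^{1+(k-2)\epsilon})$.

Now evaluate these polynomials on the solution. Then $\Lambda$ is real, since it is a real polynomial in the quantities $|w_q|^2$. As $|w_q|\lesssim N^{-s}$ on $\cV_p$, we have
\begin{equation}\label{eq:zeta}
|\Lambda|\lesssim N^{1-s},\qquad|\zeta-w_p|+|Z|\lesssim N^{\epsilon-s}\sum_{q\in\cV_p}|z_q|.
\end{equation}
Let $\theta(t)=t\omega_p+\int_0^t\Lambda\,d\tau$. Proposition \ref{red} and the chain rule give
\begin{equation}\label{eq:chain}
\frac d{dt}\big(e^{-i\theta}\zeta\big)=ie^{-i\theta}Z+\sum_{q\in\cV_p}\xi_q(\dot\cB_q+\cR_q),\qquad\xi_q=e^{-i\theta+it\omega_q}\p_{w_q}\zeta.
\end{equation}

We claim that $|\xi_q|\lesssim1$ and $|\dot\xi_q|\lesssim N^{1+\epsilon-s}$. A monomial of $\zeta_k$ with coefficient $\mu$ and phase $\Psi$ contributes to $\xi_q$ a bounded multiple of $\mu e^{-it\Psi-i\int_0^t\Lambda}$ times $k-1$ coordinates of $z$. The first bound follows from \eqref{eq:coef}. For the second, note that $\Psi=0$ if $k=1$, and that $\mu\Psi$ is a coefficient of $P_k$ if $k\ge2$. So differentiating the exponential gives $O(N^{1-s})$. Differentiating a coordinate gives $O(N^{1+(k-1)(\epsilon-s)})$ by \eqref{eq:pt}, with $k\ge2$. This proves the claim.

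Integrate \eqref{eq:chain}, and move the derivative from $\cB_q$ to $\xi_q$. Together with \eqref{eq:zeta}, this gives
\[ \big|e^{-i\theta(t)}w_p(t)-w_p(0)\big|\lesssim G_p(0)+G_p(t)+\int_0^tG_p\,d\tau, \]
where
\[ G_p=\sum_{q\in\cV_p}\Big(\br q^{\epsilon-s}|z_q|+\br q^{1+\epsilon-s}|\cB_q|+|\cR_q|\Big). \]
By Proposition \ref{red}, $G$ is bounded in $H^{2s-2\epsilon}=H^{s+a}$. Part (a) follows. \qed

\subsection{Proof of part (b)}

Let $a=s\le1$. For almost every $\alpha$, the number $c_1$ has index $0$ and is not of type $0$. So $D(n)\gtrsim n^{1-}$ for all $n$, and there are $n_j\to\infty$ and $\epsilon_j\to0$ with $\epsilon_j\ge1/\log n_j$ and $D(n_j)=o(\epsilon_j^2n_j)$.

We use the notation and the reduction of Section \ref{sec:neg}. This time $\phi_j$ equals $h=\epsilon_jn^{-s}$ at $(\pm m,\vv)$ for $m\in\Sigma$, and vanishes at all other modes. Suppose that $\cA$ is bounded in $H^{2s}$ on $I$. Then on $I$ we have $|U_n|\lesssim n^{-2s}$, and $|V_m|=h(1+o(1))$ for $m\in\Sigma$.

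Let $t_0$ be the left endpoint of $I$, and put $\tau=1/|\Omega_*|\approx1/D\lesssim n^{-1+}$. We apply Proposition \ref{red} with the exponent $s'=\frac9{10}s$. For $m\in\Sigma$ and $t\in[t_0,t_0+\tau]$, it gives
\[ |V_m(t)-V_m(t_0)|\lesssim\tau n^{1-2s}+n^{-1-s'+}+\tau n^{-2s'+}=o(h). \]
The only critical triad containing $(n,\uu)$ is the one given by $\Sigma$. Hence
\[ U_n(t_0+\tau)-U_n(t_0)=-in\int_{t_0}^{t_0+\tau}e^{-it\Omega_*}V_{m_*}V_{n-m_*}\,dt+O(n^{-1-2s'+}). \]
The first term on the right has modulus $\approx n\tau h^2\approx\epsilon_j^2n^{1-2s}/D$. The left side and the error are $O(n^{-2s})$. Thus $D\gtrsim\epsilon_j^2n$, a contradiction. \qed

\section{Proofs of Smoothing Estimates}\label{sec:est}

\subsection{Proof of Lemma \ref{unb}}

An unbalanced triad has $N\ge1/\eta$, so $\beta=O(\eta^2N^2)$. We use the first formula in \eqref{eq:Omega}. If $n\le\eta N$, the bracket has modulus $(3\alpha+O(\eta))N^2$. If $|m|$ or $|n-m|$ is at most $\eta N$, it has modulus $(|1-\alpha|+O(\eta))N^2$. Thus $|\Omega|\approx nN^2$. The bounds on $|k_p|/|\Omega|$ and on low triads follow at once. If the triad is not low, then $|k_p|\lesssim n$ or $\br q\lesssim n$, which gives the remaining bound. \qed

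\subsection{Proof of Lemma \ref{count}}

The last two bounds follow from the first by dyadic summation. To prove the first, fix the types of $q$ and $r$. Then $\omega_q+\omega_r=f(k_q)$, where
\[ f(x)=\gamma_1x^3+\gamma_2(k-x)^3+bx+b',\qquad\gamma_1,\gamma_2\in\{1,\alpha\},\quad|b|\le|\beta|. \]
The set $\{x\in\R:|f(x)-\tau|\le\lambda|k|\}$ consists of at most three intervals, so it suffices to bound its measure by $O(\lambda^{1/2})$. This bound holds within any interval on which $|f''|\gtrsim|k|$. If $\gamma_1=\gamma_2$, then $f''=6\gamma_1k$ and we are done. Otherwise
\[ f'(x)=3(\gamma_1-\gamma_2)(x-x_0)^2+\frac{3\gamma_1\gamma_2}{\gamma_2-\gamma_1}k^2+b,\qquad x_0=\frac{\gamma_2k}{\gamma_2-\gamma_1}. \]
For $|x-x_0|\ge\eta|k|$, we have $|f''|\gtrsim|k|$. For $|x-x_0|<\eta|k|$, either $|k|\lesssim1$ or $|f'|\gtrsim k^2$. This part of the set has measure $\lesssim\min\{|k|,\lambda/|k|\}\le\lambda^{1/2}$. \qed

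\subsection{Proof of Proposition \ref{Q}}

We may assume that $f,g\ge0$ and $k_p\ne0$. By Lemma \ref{unb}, the unbalanced triads contribute $O(\br p^{-1}(f*g)_p)$. This is acceptable, since $a\le1$ and $s>\frac12$.

Balanced triads have $n\approx N\approx|k_p|$, so admissibility gives $\br\Omega\gtrsim\br p^\kappa$. By Lemma \ref{count}, for fixed $p$ there are $O(1)$ triads with $|\Omega|\le|k_p|$, and the sum of $\Omega^{-2}$ over the others is $O(k_p^{-2})$. Since $\kappa\le1$,
\begin{equation}\label{eq:key}
\sum_{q,r\ \text{balanced}}\br\Omega^{-2}\lesssim\br p^{-2\kappa}.
\end{equation}
By Cauchy-Schwarz, it suffices to bound
\[ \sup_p\sum_{q,r\ \text{balanced}}\frac{\br p^{2s+2a}\,k_p^2}{\br\Omega^2\br q^{2s}\br r^{2s}}\lesssim\sup_p\br p^{2(1+a-s-\kappa)}. \]
This is finite by the definition of $\kappa$. \qed

\subsection{Proof of Proposition \ref{Tri}}

We may assume that $f,g,h\ge0$ and $k_pk_q\ne0$. By symmetry, we may also assume $\br{q_1}\le\br{q_2}$. Let $N$ be the size of the outer triad. If that triad is unbalanced and not low, then Lemma \ref{unb} bounds the contribution by $O(\br p^{-1}((f*g)*h)_p)$, which is acceptable.

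In the remaining terms the outer triad is balanced or low, so $|k_p|\approx|k_q|\approx N$. The modes $q_1,q_2,r$ determine $q$ and $p$. By Cauchy-Schwarz, it is enough to prove that
\[ \sup_p\sum_{q_1,q_2,r}W^2<\infty,\qquad W=\frac{N^2}{|\Omega|}\,\frac M{M+|\Phi|}\,\frac{N^{s+a}}{\br{q_1}^s\br{q_2}^s\br r^s}. \]

\case{Case 1.} $\br{q_1}>\eta\min\{|k_p|,|k_q|\}$.

Here $\br{q_1}\approx\br{q_2}\approx M\gtrsim N$. Since $2s>1$,
\[ \frac{M^{1-2s}}{M+|\Phi|}\lesssim N^{-2s}\frac N{N+|\Phi|}. \]
For a fixed outer triad, Lemma \ref{count} with $k=k_q$ shows that the squares of $N/(N+|\Phi|)$ have a bounded sum over $(q_1,q_2)$. It remains to sum over $r$.

\case{Case 1.1.} The outer triad is balanced. By \eqref{eq:key},
\[ \sum W^2\lesssim\br p^{2(2+a-2s)}\sum_r\br\Omega^{-2}\lesssim\br p^{2(2+a-2s-\kappa)}\le1. \]

\case{Case 1.2.} The outer triad is low. Then $|\Omega|\gtrsim N^2$. Since $a\le s$,
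\[ \sum W^2\lesssim\br p^{2(a-s)}\sum_r\br r^{-2s}\lesssim1. \]

\case{Case 2.} $\br{q_1}\le\eta\min\{|k_p|,|k_q|\}$.

Here $\br{q_2}\approx M\approx N$. The inner triad is unbalanced, so $|\Omega'|\gtrsim N^2$.

\case{Case 2.1.} The outer triad is balanced and $|\Phi|\ge|\Omega'|/2$. Then
\[ W\lesssim N^{1+a-s}\br\Omega^{-1}\br{q_1}^{-s}, \]
and \eqref{eq:key} gives $\sum W^2\lesssim\br p^{2(1+a-s-\kappa)}\le1$.

\case{Case 2.2.} The outer triad is balanced and $|\Phi|<|\Omega'|/2$. Then $|\Omega|\ge|\Omega'|/2\gtrsim N^2$, so
\[ W\lesssim N^{a-s}\br{q_1}^{-s}\frac N{N+|\Phi|}. \]
We now fix $q_1$ and sum first over $(q_2,r)$. These modes satisfy $k_{q_2}+k_r=k_p-k_{q_1}$, which has size $\approx N$. Lemma \ref{count} gives $\sum W^2\lesssim\br p^{2(a-s)}\sum_{q_1}\br{q_1}^{-2s}\lesssim1$.

\case{Case 2.3.} The outer triad is low. We use \eqref{eq:Phi}. If $q_1$ has type $\vv$, then $j=k+O(\eta|k|)$, and $|\Phi|\approx N^3$ because $\alpha\ne1$. If $q_1$ has type $\uu$, then $|j|\le2\eta|k|$, and $|\Phi|\approx|j|N^2$. Since the diagonal terms are excluded, $j\ne0$. In both situations $|\Phi|\gtrsim N^2$, and so
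\[ W\lesssim N^{a-1}\br{q_1}^{-s}\br r^{-s}. \]
This is square summable uniformly in $p$, because $a\le1$ and $s>\frac12$. \qed

\end{document}
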